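\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{external}{External result}
\newtcolorbox{algobox}[1]{title={#1},fonttitle=\bfseries}

\newcommand{\Kill}{\operatorname{Kill}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tally}{\operatorname{tally}}
\newcommand{\Tab}{\mathcal D}
\newcommand{\Pclass}{\mathsf P}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\yes}{\mathsf{true}}
\newcommand{\no}{\mathsf{false}}

\title{Exclusion Zones in Instant-Runoff Voting:\\
A Short Proof of the Planar Versus One-Apex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
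\maketitle

\begin{abstract}
We consider instant-runoff voting (IRV) in which the voters are the vertices of a connected graph, candidates stand at vertices, and each voter supports the nearest remaining candidate. A fixed vertex order settles all ties. An \emph{exclusion zone} is a nonempty vertex set that supplies the winner of every election in which it supplies a candidate.

Birmpas et al.\ showed that on planar graphs one can decide in polynomial time whether a given candidate can lose, verify a zone, and find the minimum zone. We give a short proof of this theorem. It rests on two facts: an assignment of voters to candidates can be checked one edge at a time, and a suitable losing election has a spanning tree whose root paths each have a constant-size description. The resulting dynamic program has one recurrence and never computes an embedding. It lowers the time bound for candidate loss on $n$ vertices from $O(n^{76})$ to $O(n^{17})$.

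We also simplify their matching hardness proof for bipartite exact one-apex graphs, and reduce the diameter bound for the hard instances from ten to six.
\end{abstract}

\noindent
\textbf{Use of AI tools.} This paper was written by an AI language model. Its proofs have not been machine-checked, and its algorithm has not been implemented.

\section{Introduction}

\subsection{Framework and Computational Questions}

Place one voter at each vertex of a connected, unweighted graph, and let some of the vertices stand as candidates. In each round of IRV, every voter supports the nearest candidate still standing, and the candidate with the least support drops out. A nonempty vertex set $S$ is an \emph{exclusion zone} if the winner comes from $S$ whenever some member of $S$ stands.

This condition ranges over exponentially many elections. Both verifying a zone and finding the smallest one reduce to \emph{candidate loss}: given a target and a set of allowed opponents, is there a choice of opponents that defeats the target? Birmpas et al.~\cite{Boundary} proved that all three problems can be solved in polynomial time on planar graphs. They also proved that all three are hard on \emph{exact one-apex graphs}, the nonplanar graphs having a vertex whose removal leaves a planar graph. Our aim is a simpler proof of this boundary, in the same model and with the same tie rules.

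\subsection{Contributions and Techniques}

The planar proof in~\cite{Boundary} works with the boundaries between \emph{cells}, the sets of voters supporting each candidate. It encodes these boundaries in an auxiliary plane graph, bounds the branchwidth of that graph through a duality theorem, and takes a sphere-cut decomposition. All curves of the decomposition are then lifted simultaneously to the input graph. Finally, six compatibility tests and a series of shielding lemmas ensure that the pieces combined by the algorithm belong to a single election.

Our proof needs none of this machinery. It has three ingredients.
\begin{enumerate}
\item \emph{Votes can be checked locally} (Lemma~\ref{lem:local}). An assignment of candidates to voters is the first round of an election exactly when no voter prefers a neighbour's candidate to its own. Partial assignments that agree on a separator can therefore be glued with no further test.
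\item \emph{A losing election has a spanning tree with simply described root paths} (Lemma~\ref{lem:tree}). As observed in~\cite{Boundary}, we may assume that every cell touches the target's cell. We use this to build a spanning tree in which each path from the target visits at most two cells. These paths, together with the votes cast along them, come from a list of size $O(n^3)$ that is known in advance.
\item \emph{Three root paths suffice to cut up a planar graph} (Lemma~\ref{lem:planar}). This is the classical fundamental-cycle argument, and it is our only topological step.
\end{enumerate}
The algorithm tries all triples of listed paths and counts votes in the components they leave behind. Table~\ref{tab:bounds} shows the resulting bounds. They also improve on those of the separate outerplanar algorithm in~\cite{Boundary}. We do not revisit the linear-time algorithm for trees given there, which is independent of the planar theorem.

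\begin{table}[htbp]
\centering\small
\caption{Bounds for connected graphs on $n$ vertices; $\Kill$ denotes candidate loss. Our algorithm also finds a defeating set of opponents in $O(n^{18})$ time.}
\label{tab:bounds}
\smallskip
\begin{tabular}{@{}lcccc@{}}
\toprule
Graph class & $\Kill$ time & $\Kill$ space & Verification & Minimum or all zones\\
\midrule
Outerplanar~\cite{Boundary} & $O(n^{32})$ & $O(n^{15})$ & $O(n^{33})$ & $O(n^{34})$\\
Planar~\cite{Boundary} & $O(n^{76})$ & $O(n^{21})$ & $O(n^{77})$ & $O(n^{78})$\\
Planar (Theorem~\ref{thm:planar}) & $O(n^{17})$ & $O(n^{10})$ & $O(n^{18})$ & $O(n^{19})$\\
\bottomrule
\end{tabular}
\end{table}

For hardness (Theorem~\ref{thm:apex}) we keep the design of the reduction in~\cite{Boundary}, which attaches bundles of leaves to a planar matching instance. We shorten its paths, so that one remark about neighbourhoods replaces the case analysis of unintended candidates. We also force nonplanarity by attaching a $K_{3,3}$ at the target, which makes padding the matching instance unnecessary.

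\subsection{Related Work}

Exclusion zones are due to Tomlinson, Ugander and Kleinberg~\cite{Moderation,Zones}. They proved that zones are nested and that verifying a zone on a general graph is $\coNP$-complete, in a model that treats ties differently. The closest work to ours is that of Birmpas et al.~\cite{Boundary}, whose planar and one-apex theorems we reprove. From them we take the candidate-loss problem, Lemma~\ref{lem:round}, the adjacency of all cells to the target's cell, the use of fixed shortest-path trees, and the idea of forgetting an opponent once its score is final. They also scan score thresholds in their algorithm for trees. Everything we use from their paper is proved again below.

Marx and Pilipczuk~\cite{MarxPilipczuk} solve planar facility-location problems by guessing separators made of shortest paths in an unknown Voronoi diagram. Separating a plane triangulation by fundamental cycles goes back to Lipton and Tarjan~\cite{LiptonTarjan}, and the associated decomposition into unions of three root paths is well known~\cite{Eppstein,DMW}. Confining a region with two paths while a third cuts into it is also the strategy of Aigner and Fromme~\cite{AignerFromme} for cops and robbers. We borrow the word ``tripod'', with a slightly different meaning, from~\cite{Queue}.

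Dynamic programming over the components left by a list of possible separators is in the style of Bouchitt\'e and Todinca~\cite{BT}. Our local test is a form of Bellman's optimality condition for shortest paths; see~\cite{Papadopoulou} for related local-to-global results on Voronoi diagrams in the plane. The sorting argument in Theorem~\ref{thm:transfer} is the folklore method for finding the dominant sets of a tournament.

\section{Voting Model and Basic Structure}\label{sec:model}

Throughout, $G=(V,E)$ is a finite, simple, connected graph on $n$ vertices, $d$ is its shortest-path distance, and $\id\colon V\to\{0,\dots,n-1\}$ is a given bijection. For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ that are adjacent in $G$ to a vertex of $C$.

\begin{definition}[Votes and IRV]\label{def:irv}
Put $\kappa_v(c)=d(v,c)+\id(c)/n$. The \emph{vote map} of a nonempty candidate set $K\subseteq V$ sends each voter $v\in V$ to the candidate $c\in K$ minimizing $\kappa_v(c)$. The \emph{cell} of $c$ is the set of voters sent to $c$, and its size is the \emph{score} of $c$. A round of IRV removes a candidate of lowest score, choosing the largest identifier in a tie. Votes are recomputed after every round, and the last candidate left wins.
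\end{definition}

Thus a voter compares distances first and prefers the smaller identifier at equal distance, as in~\cite{Boundary}. Every candidate receives its own vote, and a voter never changes its vote when a candidate other than its favourite is removed. For adjacent vertices $v,w$ we have
\begin{equation}\label{eq:step}
 \kappa_v(c)\le\kappa_w(c)+1,\qquad\text{with equality if } d(w,c)<d(v,c).
\end{equation}

\begin{definition}[Candidate loss and exclusion zones]\label{def:kill}
Let $u\in V$ be a \emph{target} and $A\subseteq V\setminus\{u\}$ a set of \emph{allowed opponents}. We write $\Kill(G,u,A)=\yes$ if $u$ loses the election on $\{u\}\cup F$ for some nonempty $F\subseteq A$. If $u$ is the first candidate removed, $F$ is a \emph{first-round witness}. A nonempty set $S\subseteq V$ is an \emph{exclusion zone} if every election whose candidate set meets $S$ has its winner in $S$.
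\end{definition}

\begin{lemma}[Reduction to one round]\label{lem:round}
$\Kill(G,u,A)=\yes$ if and only if there is a first-round witness. A nonempty set $S$ is an exclusion zone exactly when no $u\in S$ has $\Kill(G,u,V\setminus S)=\yes$.
\end{lemma}
\begin{proof}
The outcome of a round depends only on the candidates still standing. So if $u$ loses an election, the opponents present in the round that removes it form a first-round witness. This gives the first statement.

If $u\in S$ loses against opponents from $V\setminus S$, then $S$ is not a zone. Conversely, suppose that an election meeting $S$ is won outside $S$, and let $u$ be the last member of $S$ to be removed. The opponents present in that round form a first-round witness contained in $V\setminus S$.
\end{proof}

\begin{theorem}[From candidate loss to zones]\label{thm:transfer}
The exclusion zones form a chain, so there is a unique minimum zone. A zone can be verified with at most $n$ calls to $\Kill$. All zones, and hence the minimum one, can be found with at most $n^2$ calls and $O(n^3)$ further operations.
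\end{theorem}
\begin{proof}
Lemma~\ref{lem:round} gives the verification procedure. Next, run all two-candidate elections and sort the vertices by nonincreasing number of wins, in $O(n^3)$ time. Each member of a zone $S$ beats each nonmember. Members therefore have at least $n-|S|$ wins, and nonmembers have at most $n-|S|-1$. Hence every zone is one of the $n$ nonempty prefixes of the sorted order, and we verify each prefix. The last prefix, $V$, is always a zone.
\end{proof}

We now replace the search for a candidate set by a search for its vote map. A \emph{labelling} assigns a vertex $f(v)$, the label of $v$, to each vertex $v$ of its domain. It is \emph{stable on an edge} $vw$ if neither end prefers the label of the other:
\[
 \kappa_v(f(v))\le\kappa_v(f(w))\qquad\text{and}\qquad \kappa_w(f(w))\le\kappa_w(f(v)).
\]
It is \emph{stable} if it is stable on every edge with both ends in its domain. Vote maps are clearly stable. The converse also holds.

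\begin{lemma}[Local test]\label{lem:local}
Let $f\colon V\to V$ be stable.
\begin{enumerate}[label=(\roman*),nosep]
\item If $f(v)=c$, then every vertex of every shortest path from $v$ to $c$ has label $c$.
\item The labelling $f$ is the vote map of its image.
\end{enumerate}
In particular, every cell of every election is connected.
\end{lemma}
\begin{proof}
(i) Let $w$ be the vertex after $v$ on such a path. By stability and~\eqref{eq:step},
\[
 \kappa_v(c)\le\kappa_v(f(w))\le\kappa_w(f(w))+1\le\kappa_w(c)+1=\kappa_v(c).
\]
Equality holds throughout, and $\kappa_v$ is injective, so $f(w)=c$. Continue along the path.

(ii) Let $c$ be in the image of $f$. We prove $\kappa_v(f(v))\le\kappa_v(c)$ by induction on $d(v,c)$. Part~(i) gives $f(c)=c$, which settles $v=c$. Otherwise let $w$ be a neighbour of $v$ that is closer to $c$. Stability, \eqref{eq:step} and the induction hypothesis give
\[
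 \kappa_v(f(v))\le\kappa_v(f(w))\le\kappa_w(f(w))+1\le\kappa_w(c)+1=\kappa_v(c).\qedhere
\]
\end{proof}

\begin{definition}[Quotas and solutions]\label{def:solution}
Fix $u$, $A$ and a threshold $t\in\{1,\dots,n-1\}$, and put $D=A\cup\{u\}$. The \emph{quota} $\tau(q)$ of $q\in A$ is $t$ if $\id(q)<\id(u)$, and $t+1$ otherwise. A \emph{$t$-solution} is a stable labelling $f\colon V\to D$ in which $u$ labels between $1$ and $t$ vertices, and each $q\in A$ labels either no vertex or at least $\tau(q)$ vertices.
\end{definition}

\begin{corollary}\label{cor:solution}
$\Kill(G,u,A)=\yes$ if and only if there is a $t$-solution for some $t$.
\end{corollary}
\begin{proof}
A target of score $t$ precedes an opponent $q$ in the removal order exactly when $q$ has at least $\tau(q)$ votes. So if $F$ is a first-round witness, the vote map of $\{u\}\cup F$ is a $t$-solution, where $t$ is the score of $u$. Conversely, a $t$-solution is the vote map of its image by Lemma~\ref{lem:local}. The image contains $u$, and it contains an opponent because $t<n$. Every opponent in it meets its quota and $u$ has at most $t$ votes, so $u$ is removed first.
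\end{proof}

\section{IRV on Planar Graphs}\label{sec:planar}

In this section $G$ is planar, $u$ and $A$ are fixed, and all labels lie in $D$. We assume $n\ge3$, as smaller instances can be solved by inspection. We first find a solution with a convenient spanning tree, then cut the graph along paths of that tree, and finally search over all possible cuts.

\subsection{Stems and a Spanning Tree Adapted to the Election}

For each $c\in D$, fix a breadth-first search tree $T_c$ of $G$ rooted at $c$, and write $T_c[a,b]$ for its path from $a$ to $b$.

\begin{definition}[Stem]\label{def:stem}
A \emph{stem} is a labelled path of $G$ of the following form. It begins with a path $T_u[u,a]$ whose vertices are labelled $u$. It then either stops, or continues along an edge $ab$ and a path $T_q[b,x]$ whose vertices are labelled $q$, for some $q\in A$.
\end{definition}

A stem is specified by $a$ alone, or by the directed edge $ab$ and the vertices $q$ and $x$. Since $G$ has $O(n)$ edges, there are $O(n^3)$ stems.

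\begin{lemma}\label{lem:tree}
If a $t$-solution exists, then there are a $t$-solution $f$ and a spanning tree $T$ of $G$ such that every path of $T$ starting at $u$, labelled by $f$, is a stem.
\end{lemma}
\begin{proof}
View the given solution as a vote map, and withdraw every opponent whose cell has no edge to the cell of $u$. The remaining candidates keep all their voters. The cell of $u$ does not grow: being connected, it would have to gain a neighbour of the old cell, but each such neighbour supports a remaining opponent. The new vote map $f$ is therefore a $t$-solution. For each opponent $q$ in its image, choose an edge $a_qb_q$ with $f(a_q)=u$ and $f(b_q)=q$.

By Lemma~\ref{lem:local}(i), the cell of each candidate $c$ induces a subtree of $T_c$. These subtrees and the edges $a_qb_q$ form a spanning tree $T$. Its path from $u$ to $x$ is $T_u[u,x]$ if $f(x)=u$, and is $T_u[u,a_q]$ followed by $T_q[b_q,x]$ if $f(x)=q\ne u$.
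\end{proof}

\subsection{Cutting a Planar Graph Along Root Paths}\label{subsec:cut}

Let $T$ be any spanning tree of $G$ rooted at $u$, and let $P_x$ be the vertex set of its path from $u$ to $x$. Every vertex counts as its own descendant. Extend $G$ to a plane triangulation on the same vertex set, and put
\[
 B_\phi=P_x\cup P_y\cup P_z\qquad\text{for each face $\phi$ with corners $x,y,z$.}
\]
The added edges serve only to define the faces; distances, neighbourhoods and components still refer to $G$. Besides the existence of the triangulation, we use just two facts about the plane: a cycle separates it into two sides, and a tree does not separate it~\cite[Chapter~4]{Diestel}.

\begin{lemma}\label{lem:planar}
Let $\phi$ be a face and $C$ a component of $G-B_\phi$. Then there is a face with corners $x,y,z$ such that $C$ is the component of $G-(P_x\cup P_y)$ containing $z$.
\end{lemma}
\begin{proof}
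Since $B_\phi$ is closed under taking ancestors and $T\subseteq G$, the set $C$ is closed under taking descendants.

As $T$ does not separate the plane, we can walk from $\phi$ to any other face while crossing only edges outside $T$. Take such a walk, with as few crossings as possible, to a face $\psi$ having a corner $z\in C$. No corner of $\phi$ is in $C$, so some edge is crossed. The last edge crossed has both ends outside $C$, because they are corners of the preceding face. It is therefore the side $xy$ of $\psi$ opposite $z$. Since $x,y\notin C$ and $C$ is closed under taking descendants, $C$ is disjoint from $Y=P_x\cup P_y$. It remains to prove $N(C)\subseteq Y$.

Let $Z$ be the cycle formed by $xy$ and the path of $T$ from $x$ to $y$. Its vertices lie in $Y$. The walk crosses $xy$ once and crosses no other edge of $Z$, so $\phi$ and $\psi$ lie on opposite sides of $Z$. Now let $w\in N(C)$. Then $w\in B_\phi$, so a path of $T$ descends from $w$ to a corner of $\phi$. This path and $C$ form a connected set containing corners of both $\phi$ and $\psi$, so that set contains a vertex of $Z$. This vertex is not in $C$, so it is a descendant of $w$ that lies in $Y$. Hence $w\in Y$.
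\end{proof}

\subsection{The Dynamic Program}\label{subsec:dp}

The algorithm does not know the tree of Lemma~\ref{lem:tree}, so it tries every triple of stems.

\begin{definition}[Tripods and moves]\label{def:move}
A \emph{tripod} is an ordered triple $(P,Q,R)$ of stems whose labels agree on common vertices and combine into a stable labelling $h$ of $X=P\cup Q\cup R$. A \emph{move} consists of a tripod and a set $C$, where either $C=V$ or $C$ is a component of $G-(P\cup Q)$ containing the last vertex of $R$. The \emph{parts} of the move are the components $C_1,\dots,C_k$ of $G[C\setminus X]$; possibly $k=0$.
\end{definition}

In every move, $N(C)\subseteq X$ and $C$ meets $X$. Hence the parts are components of $G-X$, and each is smaller than $C$.

For a labelling $g$, let $\tally(g,Y)$ be the vector indexed by $D$ that counts the vertices of $Y$ carrying each label. For a fixed threshold $t$, the algorithm keeps tables $\Tab(C,\beta)$ of such vectors, where $C\subseteq V$ and $\beta$ is a labelling of $N(C)$. A vector in this table is meant to record the votes cast in $C$ for $u$ and for the opponents used by $\beta$. Any other opponent receiving votes in $C$ must already have met its quota, and is forgotten.

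\begin{algobox}{I. CandidateLossByTripods}
\textbf{Input:} A connected planar graph $G$, a target $u$, and a set $A\subseteq V\setminus\{u\}$.\par\smallskip
\textbf{Output:} The value of $\Kill(G,u,A)$.\par\smallskip
For each $t=1,\dots,n-1$, start with all tables empty and perform two steps.
\begin{enumerate}[leftmargin=6mm,itemsep=.4ex,topsep=.5ex]
\item Process the moves in nondecreasing order of $|C|$. For each move, form all sums
\begin{equation}\label{eq:sum}
 \hat s=\tally(h,C\cap X)+s_1+\dots+s_k,\qquad s_i\in\Tab\bigl(C_i,h|_{N(C_i)}\bigr).
\end{equation}
Call $q\in A$ \emph{closed} if $h$ does not use the label $q$ on $N(C)$. Discard $\hat s$ if some closed $q$ has $0<\hat s(q)<\tau(q)$. Otherwise reset the entries of all closed opponents to zero, and insert the result into $\Tab(C,h|_{N(C)})$.
\item Return $\yes$ if $\Tab(V,\varnothing)$ contains a vector $s$ with $1\le s(u)\le t$.
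\end{enumerate}
If no threshold succeeds, return $\no$.
\end{algobox}

\subsection{Soundness, Completeness and Running Time}

\begin{lemma}[Soundness]\label{lem:sound}
If threshold $t$ succeeds, then there is a $t$-solution.
\end{lemma}
\begin{proof}
We prove the following by induction on $|C|$. For each $s\in\Tab(C,\beta)$, some labelling $g$ of $C\cup N(C)$ extends $\beta$, is stable on every edge with an end in $C$, and has a tally $m=\tally(g,C)$ satisfying
\begin{equation}\label{eq:invariant}
 m(u)=s(u),\qquad\text{and}\qquad m(q)=s(q)\ \text{ for each $q\in A$ with $m(q)<\tau(q)$.}
\end{equation}

Suppose that $s$ was obtained from the sum $\hat s$ in~\eqref{eq:sum}. Let $g_i$ and $m_i$ be the labelling and tally given by induction for $s_i$. Define $g$ to be $g_i$ on each $C_i$, and $h$ on the rest of $C\cup N(C)$. Then $g$ extends $\beta$ and every $g_i$. An edge with an end in $C$ either has an end in some $C_i$ or has both ends in $X$, so $g$ is stable on it.

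We have $m=\tally(h,C\cap X)+\sum_i m_i$, so $m(u)=\hat s(u)=s(u)$. Suppose that $q\in A$ and $m(q)<\tau(q)$. Then every $m_i(q)$ is below $\tau(q)$ and so equals $s_i(q)$, which gives $\hat s(q)=m(q)$. In a sum that is not discarded, resetting changes no entry that is below its quota. Hence $s(q)=m(q)$, completing the induction.

Apply this to the successful vector $s\in\Tab(V,\varnothing)$. The labelling $g$ is stable on all of $G$, and $1\le m(u)\le t$. Every opponent is closed when $C=V$, so $s(q)=0$ for all $q\in A$. By~\eqref{eq:invariant}, each $q$ has $m(q)=0$ or $m(q)\ge\tau(q)$. Thus $g$ is a $t$-solution.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If there is a $t$-solution, then threshold $t$ succeeds.
\end{lemma}
\begin{proof}
Take $f$ and $T$ from Lemma~\ref{lem:tree}. Call $C$ a \emph{region} if $C=V$ or $C$ is a component of $G-B_\phi$ for some face $\phi$. Let $s_C$ be the vector obtained from $\tally(f,C)$ by setting to zero the entry of every opponent whose cell is contained in $C$. We prove by induction on $|C|$ that
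\[
 s_C\in\Tab\bigl(C,f|_{N(C)}\bigr)\qquad\text{for every region $C$.}
\]
The case $C=V$ proves the lemma.

Choose a face with corners $x,y,z$, arbitrarily if $C=V$ and by Lemma~\ref{lem:planar} otherwise. Labelled by $f$, the paths $P_x,P_y,P_z$ form a tripod, which together with $C$ is a move. Its parts $C_i$ are smaller regions, so by induction we may take $s_i=s_{C_i}$ in~\eqref{eq:sum}. The resulting sum $\hat s$ agrees with $\tally(f,C)$, except that it vanishes at each opponent whose cell lies within a single part.

Now compare entries. The cell of an opponent that is not closed meets $N(C)$, so it is not contained in $C$. At such opponents, and at $u$, the vectors $\hat s$ and $s_C$ therefore agree. If $q$ is closed, then $f^{-1}(q)$ is empty or connected and avoids $N(C)$, so it is disjoint from $C$ or contained in $C$. In both cases $s_C(q)=0$, while $\hat s(q)$ is either zero or the full score of a standing opponent, which is at least $\tau(q)$. Hence $\hat s$ is not discarded, and resetting turns it into $s_C$.
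\end{proof}

\begin{theorem}[Planar graphs]\label{thm:planar}
On connected planar graphs, $\Kill(G,u,A)$ can be decided with $O(n^{17})$ operations and $O(n^{10})$ space, counted in words of $O(\log n)$ bits. A first-round witness, if there is one, can be found in $O(n^{18})$ time and the same space. A zone can be verified in $O(n^{18})$ time. The minimum zone and the list of all zones can be computed in $O(n^{19})$ time.
\end{theorem}
\begin{proof}
The algorithm is correct by Corollary~\ref{cor:solution} and Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

\emph{Space.} There are $O(n^9)$ triples of stems. Each gives at most two moves, which can be found in $O(n)$ time and described in $O(1)$ words. We store only the nonempty tables, in a balanced search tree. Apart from $(V,\varnothing)$, the index $(C,\beta)$ of such a table is determined by two stems and a vertex, so there are $O(n^7)$ of them. Its vectors have entries at most $|C|$ and vanish outside $u$ and the at most two opponents used by $\beta$. The table thus has $O(|C|^3)$ vectors of $O(1)$ words each, and the total space is $O(n^{10})$.

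\emph{Time.} Evaluate~\eqref{eq:sum} one part at a time, keeping the distinct partial sums in a Boolean array. These sums vanish outside the at most four labels of $h$, so there are $O(n^4)$ of them. A move therefore costs $O\bigl(n^4(1+\sum_i|C_i|^3)\bigr)=O(n^7)$, which also covers the table look-ups. With $O(n^9)$ moves and fewer than $n$ thresholds, the total is $O(n^{17})$.

\emph{Witnesses and zones.} Go through $A$ once, deleting each vertex whose deletion leaves $\Kill$ true. This takes at most $n$ calls. The final set contains a first-round witness and none of its proper subsets does, so it is itself a first-round witness. The bounds for zones follow from Theorem~\ref{thm:transfer}.
\end{proof}

\section{IRV on Exact One-Apex Graphs}\label{sec:apex}

Let $\mathcal A$ be the class of instances $(G,u,\id)$ in which $G$ is connected, bipartite and nonplanar, $G-u$ is planar, $\id(u)=0$, and every vertex is within distance three of $u$. These graphs are exact one-apex and have diameter at most six. The hard class of~\cite{Boundary} is defined in the same way with five and ten in place of three and six, so it contains $\mathcal A$.

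\subsection{The Source Problem and the Construction}

\begin{external}[Dyer and Frieze~\cite{DyerFrieze}]\label{ext:cover}
Let $U$ be a nonempty finite set and $\mathcal C$ a family of three-element subsets of $U$ whose element--triple incidence graph is planar. It is $\NP$-complete to decide whether some subfamily of $\mathcal C$ partitions $U$, even when the instance is one of three-dimensional matching.
\end{external}

Start with the incidence graph, whose vertex set is $U\cup\mathcal C$. Add a vertex $u$, and join it to each $x\in U$ by a path of length two with a new middle vertex. Add five more vertices that form a $K_{3,3}$ with $u$. Call the resulting graph the \emph{core}, and let $M$ be its number of vertices. To obtain $G$, attach a \emph{bundle} of $3M$ leaves to each $x\in U$, and attach $7M$ \emph{baseline} leaves to $u$. Set $\id(u)=0$ and assign the other identifiers arbitrarily.

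The construction takes polynomial time, and its output lies in $\mathcal A$. Indeed, $G$ contains $K_{3,3}$, whereas $G-u$ consists of the incidence graph with pendant vertices, a $K_{2,3}$, and isolated vertices. Every vertex is within distance three of $u$. One side of a bipartition consists of $U$ and the side of the $K_{3,3}$ containing $u$.

\subsection{Correctness and the Hardness Theorem}

\begin{lemma}\label{lem:reduction}
$\Kill(G,u,V\setminus\{u\})=\yes$ if and only if some subfamily of $\mathcal C$ partitions $U$.
\end{lemma}
\begin{proof}
Since $\id(u)=0$, the target wins every distance tie, and it is removed first exactly when every opponent has strictly more votes. A leaf in the bundle of $x$ is at distance three from $u$, and the vertices nearer to that leaf are those of the closed neighbourhood $N[x]$. So the leaf votes for a member of $N[x]$ if one stands, and for $u$ otherwise. A triple lies in three of the sets $N[x]$ with $x\in U$, and any other vertex lies in at most one.

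Suppose that the triples of a partition stand against $u$. Each receives its three bundles, and so at least $9M$ votes. The target receives no bundle vote, and so at most $7M+M$ votes. It is removed first.

Conversely, take a first-round witness, using Lemma~\ref{lem:round}. A standing baseline leaf would receive only its own vote, because every other voter is nearer to $u$. Hence no baseline leaf stands, and all $7M$ of them vote for $u$. An opponent drawing on at most two bundles has at most $6M+M$ votes, which is too few. Every opponent is therefore a triple and receives votes from all three of its bundles. As no bundle leaf stands, the leaves of a bundle all vote alike, so the standing triples are pairwise disjoint. If they missed an element, its bundle would bring the score of $u$ to at least $10M$, whereas a triple has at most $9M+M$ votes. So they partition $U$.
\end{proof}

\begin{theorem}[Exact one-apex graphs]\label{thm:apex}
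On $\mathcal A$, deciding $\Kill(G,u,V\setminus\{u\})$ is $\NP$-complete, and zone verification is $\coNP$-complete even for the singleton $\{u\}$. No polynomial-time algorithm computes the minimum zone on $\mathcal A$ unless $\Pclass=\coNP$. The same statements hold on the hard class of~\cite{Boundary} and on all exact one-apex graphs.
\end{theorem}
\begin{proof}
Each of the three classes can be recognized in polynomial time by breadth-first search and planarity testing~\cite{HopcroftTarjan}. A given election can be run in polynomial time, so a candidate set certifies that $u$ can lose or that a set is not a zone. This proves membership in $\NP$ and $\coNP$.

Candidate loss is $\NP$-hard on $\mathcal A$ by External result~\ref{ext:cover} and Lemma~\ref{lem:reduction}. By Lemma~\ref{lem:round}, $\{u\}$ is a zone exactly when $\Kill(G,u,V\setminus\{u\})=\no$, so singleton verification is $\coNP$-hard. Finally, $\{u\}$ is a zone exactly when it is the minimum zone, so computing the minimum zone decides singleton verification. All three lower bounds pass to the larger classes.
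\end{proof}

\section{Overview and Open Problems}

The planar theorem reduces to a search for a stable labelling with prescribed counts. Soundness of the search holds on every connected graph. Apart from the bound on the number of edges, planarity is needed only in Lemma~\ref{lem:planar}.

We have not tried to optimize the exponent, and it remains open whether planar candidate loss has a practical algorithm. Birmpas et al.~\cite{Boundary} ask which larger graph classes are tractable. Our proof suggests looking for classes in which every rooted spanning tree satisfies an analogue of Lemma~\ref{lem:planar} with a bounded number of paths. They also ask about split votes. There a voter no longer has a single label, and our argument does not apply as it stands.

\section{Notation Index}

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Location\\
\midrule
$N(C)$ & Neighbours of $C$ that lie outside $C$ & Section~\ref{sec:model}\\
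$\kappa_v(c)$ & Distance from $v$ to $c$, perturbed to break ties & Definition~\ref{def:irv}\\
$u$; $A$ & Target; allowed opponents & Definition~\ref{def:kill}\\
$D$; $t$; $\tau(q)$ & Available labels; threshold; quota of $q$ & Definition~\ref{def:solution}\\
$P_x$; $B_\phi$ & Root path to $x$; union of the root paths of a face & Section~\ref{subsec:cut}\\
$X$; $h$; $C_i$ & Vertices of a tripod; their labels; parts of a move & Definition~\ref{def:move}\\
$\Tab(C,\beta)$ & Table for $C$ with boundary labelling $\beta$ & Section~\ref{subsec:dp}\\
$\mathcal A$; $M$ & Hard class; number of core vertices & Section~\ref{sec:apex}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
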